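\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Der}{\operatorname{Der}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Normal forms near a CR singularity]{Normal forms and holomorphic classification of real $2$-codimensional submanifolds in $\C^{N+1}$ near a CR singularity}
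\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a complete formal normal form for every submanifold $w=|z|^2+O(3)$ of $\C^{N+1}$, $N\ge2$, with finite generalized Moser invariant. This removes from Burcea's theorem the nondegeneracy assumption on the leading pure term $\Delta$. For real-analytic submanifolds with a given $\Delta$, the normal form is a complete biholomorphic invariant if and only if the Lie algebra of unitary symmetries of $\Delta$ is abelian.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Bishop \cite{Bi} reduced a real surface in $\C^2$ near a nondegenerate complex tangent to the form $w=z\bar z+\lambda(z^2+\bar z^2)+O(3)$. Moser and Webster \cite{MW} classified these surfaces for $0<\lambda<1/2$. For $\lambda=0$, Moser \cite{Mo} found a partial normal form and an invariant $s\ge3$. When $s<\infty$, Huang and Yin \cite{HY1} completed it to a normal form and proved that formal equivalences between real-analytic surfaces converge.

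We consider the analogous submanifolds of $\C^{N+1}$, $N\ge2$:
\begin{equation}\label{M}
M:\quad w=\rho(z,\bar z)=q+O(3),\qquad q=\langle z,z\rangle=z_1\bar z_1+\dots+z_N\bar z_N .
\end{equation}
A formal map is \emph{tangent to the identity} if it equals $(z+O(|z|^2+|w|),\,w+O(|z|^3+|z||w|+|w|^2))$. Every formal equivalence between submanifolds \eqref{M} is such a map composed with a map $(\lambda Uz,\lambda^2w)$, where $\lambda>0$ and $U\in U(N)$; see \cite{HY2}. The generalized Moser invariant $s$ is the order of $\rho(0,\bar z)$. Throughout we assume $s<\infty$ and write
\[\rho(0,\bar z)=\overline{\Delta(z)}+O(s+1),\qquad \Delta'=(\partial_{z_1}\Delta,\dots,\partial_{z_N}\Delta).\]
Maps tangent to the identity preserve $\Delta$. We call $M$ \emph{flat} if $\rho$ can be made real by a formal change of coordinates.

Huang and Yin \cite{HY2} gave a partial normal form for \eqref{M}, and proved that formal equivalence to the quadric implies holomorphic equivalence to it. Burcea \cite{Bu} obtained a complete formal normal form when $\Delta$ is \emph{nondegenerate}, meaning that $\Delta'\cdot Az\not\equiv0$ for every complex matrix $A\neq0$. We impose no condition on $\Delta$. Put
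\[\kk_\Delta=\{A\in\mathfrak u(N):\ \Delta'\cdot Az\equiv0\}.\]
Nondegeneracy implies $\kk_\Delta=0$.

Give a monomial of bidegree $(a,b)$ in $(z,\bar z)$ the \emph{weight} $a+b+(s-2)\min(a,b)$. Write $P_{a,b}$ and $[P]_k$ for the parts of $P$ of bidegree $(a,b)$ and of weight $k$. For $P,P'$ homogeneous of weights $k,k'$, put $P*P'=[PP']_{k+k'}$. Let $\tr=\sum\partial_{z_j}\partial_{\bar z_j}$, let $P^\star$ be the Fischer operator $\overline P(\partial)$, and let $(P,P')=\Re(P^\star P')(0)$. A matrix $A\in\mathfrak u(N)$ acts on polynomials by $AP=P_z\cdot Az+P_{\bar z}\cdot\overline{Az}$.

After a change $w\mapsto w+g(z)$ we have
\begin{equation}\label{rho}
\rho=u+iv=\rho_0+(\text{terms of weight}>s),\qquad \rho_0=q+\Delta+\overline\Delta,
\end{equation}
with $u,v$ real. Let $\mu\le\infty$ be the least weight in $v$. We list the terms of $\rho$ in the order
\[\varphi_{2n}=[u]_{s+n},\qquad \varphi_{2n+1}=[v]_{\mu+n}\qquad(n\ge0),\]
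the odd terms being zero if $\mu=\infty$. Put $j_*=2(\mu-s)$. For $1\le j\le j_*$, let $\kk_j$ be the subalgebra of $\kk_\Delta$ annihilating $\varphi_1,\dots,\varphi_{j-1}$. For $A\in\kk_j$ and $t\ge1$ define
\[R_{j,t}(A)=\begin{cases}W^tA\varphi_j,&j<j_*,\\ W^tA\varphi_j+tW^{t-1}(\varphi_1*\sigma_A),&j=j_*<\infty,\end{cases}\]
where $WP=\rho_0*P$ and $\sigma_A=2i\langle Az,z\rangle$.

\begin{Def}
The series \eqref{rho} is in \emph{normal form} if, for all $t\ge1$,
\begin{gather}
\tr^{\min(a,b)}v_{a,b}=0\ \ (a,b\ge0),\qquad \tr^{\min(a,b)-1}u_{a,b}=0\ \ (a,b\ge1,\ a+b\ge3),\label{N1}\\
(\Delta^t)^\star u_{ts+1,0}=0,\qquad \Re\,(\Delta^t\,\Delta'\cdot Az)^\star u_{(t+1)s,0}=0\ \ (A\in\R I\oplus\mathfrak u(N)),\label{N2}\\
\big(\varphi_{j+2st},\,\Pi R_{j,t}(A)\big)=0\qquad(1\le j\le j_*,\ A\in\kk_j).\label{N3}
\end{gather}
Here $\Pi$ is the projection onto the polynomials satisfying \eqref{N1} and \eqref{N2}, along the range of the linearized operator of the model $w=\rho_0$ (Lemma \ref{model}).
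\end{Def}

Condition \eqref{N3} is empty when $\kk_\Delta=0$. For a flat normal form we put $\kk_\infty=\bigcap_j\kk_j$.

\begin{Thm}\label{T1}
Every formal submanifold \eqref{M} with $s<\infty$ is sent to a normal form by a formal map tangent to the identity, and this normal form is unique. If $M$ is not flat, the map is also unique. If $M$ is flat, the map is unique up to composition with the maps $(e^{A(w)}z,w)$, $A(w)\in w\kk_\infty[[w]]$.
\end{Thm}

A dilation gives $(\Delta,\Delta)=1$, and the normalization conditions are $U(N)$-covariant. Two submanifolds scaled in this way are therefore formally equivalent exactly when their normal forms differ by a unitary map of $z$.

\begin{Thm}\label{T2}
Let $H$ be a formal equivalence between real-analytic submanifolds $M,M'$ of the form \eqref{M} with $s<\infty$.
\begin{enumerate}
\item If $M$ is flat, then for every $k$ some biholomorphic equivalence agrees with $H$ up to order $k$.
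\item If $M$ is not flat and $\kk_\Delta$ is abelian, then $H$ converges.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{T3}
If $\kk_\Delta$ is not abelian, there are uncountably many real-analytic submanifolds \eqref{M} with leading pure term $\Delta$ that are formally equivalent but pairwise holomorphically inequivalent.
\end{Thm}

\begin{Cor}
Formal and holomorphic equivalence coincide for all real-analytic submanifolds with leading pure term $\Delta\neq0$ if and only if $\kk_\Delta$ is abelian. This condition always holds in $\C^3$, and it fails for $\Delta=z_N^s$ when $N\ge3$. If $\kk_\Delta=0$, in particular under Burcea's hypothesis, every formal equivalence between such submanifolds converges.
\end{Cor}

Indeed, a nonabelian $\kk_\Delta$ contains a copy of $\mathfrak{su}(2)$, which has no nonconstant holomorphic invariant on $\C^2$. In the flat case, the last assertion follows from Theorem \ref{T2}(1) and the uniqueness in Theorem \ref{T1}. We do not treat $s=\infty$, and we do not claim that the normal form converges.

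Our weight is a symmetrized version of the Huang--Yin weight \cite{HY1}. The trace and Fischer conditions follow \cite{Za,Bu}, although \eqref{N1} and \eqref{N2} distribute the free parameters differently from \cite{Bu}. Normalizing further by means of terms already normalized is a familiar idea for vector fields \cite{Ba}. The use of the critical locus of the complexified projection comes from \cite{HY1}, and the use of Artin's theorem for CR maps from \cite{BER}. Theorem \ref{T3} is inspired by Kossovskiy and Shafikov \cite{KS}, who used irregular differential equations to construct formally but not holomorphically equivalent hypersurfaces. Convergence questions in codimension two are also discussed in the preprints \cite{Bu2}, which we do not use. See \cite{GS} for a survey.

Section 2 studies the model, and Section 3 proves Theorem \ref{T1}. Sections 4 and 5 prove the two parts of Theorem \ref{T2}. Section 6 constructs the examples.

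\section{Preliminaries, notations and the model operator}

\noindent\textbf{The system of weights.} Let $\nu$ give $z,\bar z$ the weights $1,s-1$, and let $\bar\nu$ give them the weights $s-1,1$. The weight of a monomial is $\min(\nu,\bar\nu)$. Hence weights are superadditive and $*$ is associative. If $P$ is real of weight $\ge k$, then $[P]_k$ is determined by its part of $\nu$-weight $k$, which consists of its monomials with $a\ge b$.

Let $\mathcal P_k$ be the space of real polynomials homogeneous of weight $k$. The \emph{lowest part} of a polynomial is its part of least total degree. In $\mathcal P_k$ the total degree determines $\min(a,b)$, and the pure terms have the largest degree.

Let $X=(f,g)$ denote the formal vector field $f\cdot\partial_z+g\,\partial_w$. A monomial $z^\alpha w^j$ in $g$ has weight $|\alpha|+(j-1)s$. In $f$ it has weight $|\alpha|-1+js$ if $\alpha\ne0$, and $(j-1)s+1$ if $\alpha=0$. The flow of $X$ changes the defining series according to
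\begin{equation}\label{flow}
\frac{d\rho}{d\tau}=\cL_\rho X:=g(z,\rho)-\rho_z\cdot f(z,\rho)-\rho_{\bar z}\cdot\overline{f(z,\rho)}.
\end{equation}
Write $g=g_0(w)+g_1(z,w)$, where $g_0$ has real coefficients and $g_1(0,w)$ has imaginary coefficients. For $X$ homogeneous of weight $n\ge1$ put
\[\ell(f,g_0)=\big[g_0(\rho_0)-2\Re\,\rho_{0,z}\cdot f(z,\rho_0)\big]_{s+n},\qquad \ell'(g_1)=\big[\Im g_1(z,\rho_0)\big]_{s+n}.\]
Let $\cI_k,\cI'_k\subset\mathcal P_k$ be the ranges of $\ell$ and $\ell'$. Let $\cN_k,\cN_k'\subset\mathcal P_k$ be defined by the conditions that \eqref{N1} and \eqref{N2} impose on $u$ and on $v$, respectively.

\begin{Lem}\label{model}
For $k>s$ we have $\mathcal P_k=\cI_k\oplus\cN_k=\cI'_k\oplus\cN'_k$. The operator $\ell'$ is injective, and the kernel of $\ell$ consists of the fields $(w^tAz,0)$ with $A\in\kk_\Delta$, $t\ge1$.
\end{Lem}

We write $\Pi$ for the projection onto $\cN_k$ when the index of the term is even, and onto $\cN'_k$ when it is odd. It commutes with $\kk_\Delta$.

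\begin{proof}
On a monomial field, $\ell$ and $\ell'$ differ from the corresponding operators for the quadric $w=q$ by terms of higher degree. Every bihomogeneous polynomial is uniquely $q^jP_1+P_2$ with $\tr^jP_2=0$; see \cite{Za}. The map $g_1\mapsto\Im g_1(z,q)$ is a bijection onto the real polynomials whose $(a,b)$-components are divisible by $q^{\min(a,b)}$. Induction on the degree gives the assertions about $\ell'$.

Call $(f,g_0)$ \emph{reduced} if $g_0=0$, $f(0,w)=0$, and $f_z(0,w)$ has Hermitian coefficients. For the quadric, reduced fields correspond bijectively to real polynomials without pure terms whose $(a,b)$-components are divisible by $q^{\min(a,b)-1}$. Hence $\ell$ maps the reduced fields isomorphically onto a complement of the polynomials satisfying the second condition in \eqref{N1}.

Put $\delta=(1-s)\Delta$ and $D_t=(w^t-\delta^t)/(w-\delta)$. For $t\ge1$, $a\in\C^N$, $B\in\mathfrak u(N)$ and $c\in\R$, let $P=(1-\frac s2)c\Delta-B\Delta$ and
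\[X_a=\big(aw^t-\langle z,a\rangle D_t\,z,\ 0\big),\qquad X_{B,c}=\big(w^t(B+\tfrac c2)z+PD_t\,z,\ cw^{t+1}\big).\]
These fields span a complement of the reduced fields. In the part of least $\nu$-weight we may replace $\rho_0$ by $w=q+\Delta$, and then $\rho_{0,z}\cdot z=w-\delta$. That part of $\ell(X_a)$ is $\langle z,a\rangle(w^t-\delta^t)-\langle z,a\rangle w^t$, and that of $\ell(X_{B,c})$ is $Pw^t-P(w^t-\delta^t)$. Thus
\[\ell(X_a)=-2\Re\big(\langle z,a\rangle\delta^t\big),\qquad \ell(X_{B,c})=2\Re(P\delta^t).\]
Condition \eqref{N2} says precisely that the pure terms are orthogonal to these polynomials. Finally, $(B\Delta,\Delta)=0$, so $P=0$ if and only if $c=0$ and $B\in\kk_\Delta$.
\end{proof}

\begin{Lem}\label{W}
\textup{(a)} Let $P\in\mathcal P_k$, $k>s$. Then $WP\in\cI_{k+s}$ if and only if $P\in\cI_k$. The same holds for $\cI'$.

\textup{(b)} If $0\ne\varphi_1\in\cN'_\mu$ and $0\ne A\in\kk_\Delta$, then $\Pi W^{t-1}(\varphi_1*\sigma_A)\ne0$.
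\end{Lem}

\begin{proof}
Multiplying a field by $w$ shows that $W$ preserves $\cI$ and $\cI'$. By the preceding proof, the lowest part of an element of $\cI$ is either pure or divisible by $q^{\min(a,b)-1}$. Let $0\ne P\in\cN_k$. If $P$ has mixed terms, the lowest part of $WP$ is $q$ times that of $P$, and it has neither property. The same argument works for $\cN'_k$.

If $P=2\Re P_0$ is pure, then $WP=2\Re(\delta P_0)-\ell(P_0z,0)$. If this belonged to $\cI$, then $P_0$ would have the form $\langle z,a\rangle\Delta^t$ or $(c\Delta+B\Delta)\Delta^t$ with $t\geq1$. This contradicts \eqref{N2}.

For (b), the lowest part of $\varphi_1$ is not divisible by $q^{\min(a,b)}$. The polynomial $q$ is prime, and $q\nmid\sigma_A$ because $\kk_\Delta$ contains no nonzero scalar. So the lowest part of $W^{t-1}(\varphi_1*\sigma_A)$ again has neither property.
\end{proof}

\section{Proof of Theorem \ref{T1}}

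By \eqref{flow}, a field $(0,g_1)$ of weight $k-s$ adds $\ell'(g_1)$ to $[v]_k$ and changes no lower weight. Applying such fields successively, we reach either $v=0$ or $0\ne\varphi_1\in\cN'_\mu$.

Give a real term of weight $s+n$ the \emph{index} $2n$, and an imaginary term of weight $\mu+n$ the index $2n+1$. Thus $\varphi_j$ has index $j$. For an index $l$, write $\cI(l)$ and $\cN(l)$ for the corresponding spaces of Lemma \ref{model}, and put
\[U(l)=\sum_{j+2st=l,\ t\ge1}\Pi R_{j,t}(\kk_j).\]
Let $\mathfrak g$ be the space of fields of weight $\ge1$ whose part $g_1$ has weight $>\mu-s$.

\begin{Lem}\label{lead}
For $X\in\mathfrak g$, the terms of index $\le l$ in $\cL_\rho X$ depend only on $X$ and on the $\varphi_j$ with $j<l$. Up to terms of higher index:
\begin{enumerate}
\item $\cL_\rho(f,g_0)=\ell(f,g_0)$ and $\cL_\rho(0,g_1)=i\ell'(g_1)$ for homogeneous fields;
\item for $A\in\kk_j$, the series $\cL_\rho(w^tAz,0)$ consists of the term $-R_{j,t}(A)$, of index $j+2st$.
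\end{enumerate}
\end{Lem}

\begin{proof}
The real and imaginary parts of $\cL_\rho X$ are
\[\Re g-2\Re(u_z\cdot f),\qquad \Im g_0(\rho)+\Im g_1-2\Re(v_z\cdot f),\]
and $\Im g_0(\rho)=g_0'(u)v+\cdots$ is divisible by $v$. The first assertion and (1) follow by counting weights.

For (2), put $A^cP=i(P_z\cdot Az-P_{\bar z}\cdot\overline{Az})$. Then
\begin{equation}\label{exact}
\cL_\rho(w^tAz,0)=-(\Re\rho^t)\,A\rho-(\Im\rho^t)\,A^c\rho .
\end{equation}
The leading terms of $\Re\rho^t$, $\Im\rho^t$ and $A^cu$ are $W^t1$, $tW^{t-1}\varphi_1$ and $\sigma_A$. So the second product in \eqref{exact} begins at index $j_*+2st$.
\end{proof}

Put $\kk_{j_*+1}=0$ when $j_*<\infty$.

\begin{Lem}\label{indep}
Let $\rho$ be in normal form. If $A_j\in\kk_j$ and $\sum_{j+2st=l}\Pi R_{j,t}(A_j)=0$, then $A_j\in\kk_{j+1}$ for every $j$ in the sum.
\end{Lem}

\begin{proof}
Suppose first that the sum contains $j_*$, and put $A=A_{j_*}$. All $j$ in the sum are then even, so every $A_j$ annihilates $\varphi_1$. For $B\in\kk_2$ let $S(B)=\Pi W^{t-1}(\varphi_1*\sigma_B)$, where $j_*+2st=l$. Since $B'\sigma_B=-B\sigma_{B'}$, we have $B'S(B)=-BS(B')$. Elements of $\mathfrak u(N)$ are skew for the Fischer product, so for every $P$,
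\begin{equation}\label{skew}
(B'P,S(B))=-(BP,S(B')).
\end{equation}
Take $B=A$, $B'=A_j$ and $P=\Pi W^{t'}\varphi_j$, where $j+2st'=l$. If $j<j_*$, the right side vanishes because $A\varphi_j=0$. If $j=j_*$, the two sides are opposite, so they vanish. Pairing our relation with $S(A)$ therefore gives $t(S(A),S(A))=0$. By Lemma \ref{W}(b), $A=0$.

Now let $j$ be the largest index with $A_j\varphi_j\ne0$, if there is one. By Lemma \ref{W}(a) we may cancel the smallest power of $W$, which gives $A_j\varphi_j\in U(j)$. But $U(j)$ is $\kk_j$-invariant, and $\varphi_j\perp U(j)$ by \eqref{N3}. Hence $A_j\varphi_j\perp U(j)$, a contradiction.
\end{proof}

\noindent\textbf{Existence.} Suppose that $\varphi_1,\dots,\varphi_{l-1}$ are normalized. They determine $U(l)$. By Lemma \ref{lead}, the flow of a suitable field of $\mathfrak g$ leaves them unchanged and adds to $\varphi_l$ any prescribed element of $\cI(l)+U(l)$. So we can achieve $\varphi_l\in\cN(l)$ and $\varphi_l\perp U(l)$.

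We need the field $w^tAz$ only when $j=j_*$ or $A\in\kk_j\setminus\kk_{j+1}$. This occurs for finitely many $j$. Hence the weights of the fields used tend to infinity, and the composition of the flows converges formally.

\smallskip
\noindent\textbf{Uniqueness.} Let $H=(F,G)$ be tangent to the identity and send a normal form $\rho$ to a normal form $\rho'$. Replacing $H$ by $H^{-1}$ if necessary, assume $\mu\le\mu'$. Setting $\bar z=0$ in the mapping equation gives $G(z,0)=O(s+1)$. Hence $H=\exp X$ with $X$ of weight $\ge1$. If $g_1$ had least weight $n\le\mu-s$, then $[v'-v]_{s+n}$ would be a nonzero element of $\cI'\cap\cN'$. So $X\in\mathfrak g$.

Expand $X$ into homogeneous fields from a complement of $\ker\ell$, homogeneous fields $(0,g_1)$, and fields $w^tAz$ with $A$ in a complement of $\kk_{j+1}$ in $\kk_j$. In the flat case there is also a remainder $A(w)z$ with $A(w)\in w\kk_\infty[[w]]$, and \eqref{exact} shows that $\cL_\rho$ annihilates it. By Lemmas \ref{model}, \ref{lead} and \ref{indep}, the leading terms of the images of the other summands cannot cancel.

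Suppose that one of these other summands is nonzero. Then $\cL_\rho X$ begins with a nonzero element of $\cI(l)+U(l)$, for some $l$. By \eqref{flow} and Lemma \ref{lead}, this element is $\varphi_l'-\varphi_l$, and $\varphi'_j=\varphi_j$ for $j<l$. But $\varphi'_l-\varphi_l$ lies in $\cN(l)$ and is orthogonal to $U(l)$, a contradiction. Thus $X=0$ in the nonflat case and $X=(A(w)z,0)$ in the flat case. In both cases $\rho'=\rho$. \qed

\section{Proof of Theorem \ref{T2}: the flat case}

From now on we write $\xi$ for $\bar z$ and treat it as an independent variable.

Huang and Yin \cite{HY3} proved the following. A real-analytic codimension two submanifold of $\C^{N+1}$, $N\ge2$, with a nondegenerate CR singularity and an elliptic Bishop invariant, can be holomorphically flattened if all nearby CR points are nonminimal. This applies here. A formal flattening gives a nonconstant formal series annihilated by the CR vector fields and their conjugates. The iterated brackets of these fields therefore have rank $<2N$ everywhere, and Nagano's theorem gives nonminimality.

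We may thus assume that $\rho,\rho'$ are real and convergent and that $H$ is tangent to the identity. The argument for $X\in\mathfrak g$ in Section 3 shows that $H=(F(z,w),G(w))$ with $G$ real.

Choose radii $d_1\gg\dots\gg d_N$ so that, in each of $q$ and $\Delta$, one monomial dominates the sum of all the others. Use the norms $\|h\|=\sum|h_{\alpha\beta}|(\epsilon d)^{\alpha+\beta}$. An operator on formal series has \emph{degree} $k$ if it raises the order by at least $k$ and has norm $O(\epsilon^k)$ as $\epsilon\to0$. Division by the dominant monomial and a Neumann series give the following fact: multiplication by a convergent series with leading form $q$ or $\Delta$ has a left inverse of degree $-2$ or $-s$, respectively.

\begin{Lem}\label{left}
On pairs $(f,a)$ with $f(z)=O(2)$ and $a(z,\xi)$ real, the operator
\[\Lambda(f,a)=\rho'_z\cdot f(z)+\rho'_\xi\cdot\bar f(\xi)-a\rho'\]
has a real-linear left inverse $\Lambda^-$ of degree $-K$, where $K$ depends only on $s$.
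\end{Lem}

\begin{proof}
Let $h=\Lambda(f,a)$. Division by $\rho'$ expresses $a$ as an operator of degree $-2$ applied to $h$, plus an operator of degree $-1$ applied to $f$.

Let $a_0,h_0$ and $a_1,h_1$ be the values and the $\xi$-gradients of $a,h$ at $\xi=0$. Put $\psi=\rho'(z,0)$, $\Gamma=\rho'_{\xi z}(z,0)$ and $b=\Gamma^{-1}\rho'_\xi(z,0)=z+O(2)$. The terms of order $0$ and $1$ in $\xi$ give
\[\psi_z\cdot f=a_0\psi+h_0,\qquad f=a_0b+\Gamma^{-1}(\psi a_1+h_1).\]
Consequently
\[a_0(\psi_z\cdot b-\psi)=h_0-\psi_z\cdot\Gamma^{-1}(\psi a_1+h_1).\]
The series $\psi_z\cdot b-\psi$ has leading form $(s-1)\Delta$, so we can solve for $a_0$. The part of $a_1$ depending on $f$ has degree $-2$. Substitution now gives $f=Rh+Sf$, where $R$ has finite degree and $S$ has degree $s-2\ge1$. Hence $f=(1-S)^{-1}Rh$, and $a$ is then determined. Composing with the projection onto pairs with $f=O(2)$ and $a$ real gives $\Lambda^-$.
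\end{proof}

Replace $M$ by its image under a Taylor polynomial of $H$. We may then assume that $H-\mathrm{id}$ and $\rho'-\rho$ have order at least $2K+3$. The mapping equation is
\[\Phi:=\rho'\big(F(z,w),\bar F(\xi,w)\big)-G-(1+a)(\rho-w)=0,\]
with $a(z,\xi,w)$ real. Regard $w$ as a real parameter. Write $F=z+F_{\le1}+f$, where $F_{\le1}$ is affine in $z$ and $f=O(|z|^2)$. Let $\theta=(F_{\le1},G)$, a point of a finite-dimensional real space, and let $y=(f,a)$.

At $w=\theta=0$ we have $\Phi-\Lambda y=(1+a)(\rho'-\rho)+O(f^2)$. So for small fixed $\epsilon$ the map $y\mapsto y-\Lambda^-\Phi$ is a contraction of the ball $\|y\|\le\epsilon^{K+1}$. It is also a contraction, for the adic metric, of the formal series of order $\ge K+1$. The two fixed points coincide, and the derivative of $\Lambda^-\Phi$ there is invertible in both settings. The implicit function theorem gives a real-analytic solution $y=\Psi(w,\theta)$ of $\Lambda^-\Phi=0$. Comparing powers of $w$ shows that the formal solution $\hat y(w),\hat\theta(w)$ given by $H$ satisfies $\hat y=\Psi(w,\hat\theta(w))$.

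The Taylor coefficients in $(z,\xi)$ of $\Phi(\Psi(w,\theta);w,\theta)$ generate a finitely generated ideal of $\R\{w,\theta\}$, which vanishes on $\hat\theta(w)$. Artin's approximation theorem \cite{Ar} gives a convergent zero $\theta(w)$ of this ideal that agrees with $\hat\theta(w)$ to any prescribed order. Then $\Psi(w,\theta(w))$ and $\theta(w)$ define the required biholomorphism. \qed

\section{Proof of Theorem \ref{T2}: the nonflat case}

We show that the linearized mapping equations reduce to a regular singular ordinary differential system. In this section, series are graded by total degree unless $\nu$ or $\bar\nu$ is mentioned.

Let $Q=\{(\zeta,\chi)\in\C^{2N}:\zeta\cdot\chi=1\}$ be the complexified sphere. It is simply connected, and $\C[Q]=\bigoplus\mathsf H_{a,b}$ is the decomposition into spherical harmonics. Since $M$ is not flat, a polynomial change of coordinates ensures the following. The lowest part of $v$ has some degree $m+2\ge3$, and its restriction $\varphi_1$ to $Q$ involves only spaces $\mathsf H_{a,b}$ with $a,b\ge1$.

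\subsection{The linearized system}
Put $\cA=\C[[z,\xi]]$ and $\tilde\rho=u-iv$. The fields
\[L_{jk}=\tilde\rho_{z_j}\partial_{z_k}-\tilde\rho_{z_k}\partial_{z_j},\qquad \tilde L_{jk}=\rho_{\xi_j}\partial_{\xi_k}-\rho_{\xi_k}\partial_{\xi_j}\]
annihilate $(\xi,\tilde\rho)$ and $(z,\rho)$, respectively. We usually omit their indices. The induced map $\cH=(\cH_1,\cH_2)=(F(z,\rho),\bar F(\xi,\tilde\rho))$ solves the system
\begin{equation}\label{NL}
\tilde L\cH_1=\tilde L(\rho'\circ\cH)=0,\qquad L\cH_2=L(\tilde\rho'\circ\cH)=0,
\end{equation}
whose data are convergent. Write a variation of $\cH$ as $V\cH$, where $V=f\cdot\partial_z+\tilde f\cdot\partial_\xi$. By the chain rule, the linearization of \eqref{NL} becomes
\begin{equation}\label{lin}
\tilde LX=0,\quad L\tilde X=0,\qquad X=(f,g=V\rho),\quad\tilde X=(\tilde f,\tilde g=V\tilde\rho).
\end{equation}
Let $\cE$ be its differential module. This is the vector space over $\operatorname{Frac}\cA$ generated by symbols for all derivatives of $f,\tilde f$, modulo all derivatives of \eqref{lin}.

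Put $\Gamma=(\rho_{z_j\xi_k})$, $b=(\Gamma^T)^{-1}\rho_\xi$, $J=b\cdot\tilde\rho_z=q+O(3)$, and
\[h=g-\rho_z\cdot f=\rho_\xi\cdot\tilde f.\]
For $y=\Gamma\tilde f$ we have $b\cdot y=h$ and $\tilde\rho_{z_j}y_k-\tilde\rho_{z_k}y_j=L_{jk}h$. Hence $Jy_k=\tilde\rho_{z_k}h+\sum_jb_jL_{jk}h$. This gives the reflection identities
\begin{equation}\label{refl}
J\tilde f=P,\qquad (LJ)\tilde f=LP,
\end{equation}
where $P$ is an $\cA$-linear combination of $X$ and $LX$. Symmetric identities express $f$ in terms of $\tilde X$.

We will need that $J$ does not divide every $L_{jk}J$. Indeed, the $\nu$-leading forms of $J$ and $L_{jk}J$ are $q+s\Delta$ and $(s-1)(\xi_j\Delta'_k-\xi_k\Delta'_j)$. A quotient of these would have $\nu$-weight $s-2$, so it would not involve $\xi$. Setting $\xi=0$ shows that it would be zero, which is impossible for all $j,k$.

Let $\cB=\C[Q][[r]]$. Embed $\cA$ in $\cB$ by $z=r\zeta$ and $\xi=r\varkappa\chi$, where $\varkappa\in1+r\cB$ is determined by $\rho=r^2$.

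\begin{Lem}\label{fin}
The module $\cE$ is finite-dimensional. After extension of scalars to $\operatorname{Frac}\cO(Q)[[r]]$, it is the pull-back of a differential module $\mathbf E$ over $\C((r))$. Moreover, $X$ and $\tilde X$ have components in $\cO(Q)((r))\otimes\mathbf E$.
\end{Lem}

\begin{proof}
Let $D=r^{m+1}\partial_r$ and $\Theta=\cB\Der\C[Q]+\cB D$. Then $L,\tilde L\in\Theta$. Modulo $r\Theta$ they equal $L^0+i(L^0\varphi_1)D$ and $\tilde L^0$, where $L^0,\tilde L^0$ are the CR fields of the sphere and their conjugates.

We claim that $L,\tilde L$ generate $\Theta$ under brackets and $\cB$-linear combinations. Modulo $r$, the algebra they generate surjects onto $\Der\C[Q]$, because the sphere is Levi nondegenerate. The kernel is $\mathfrak aD$, where the ideal $\mathfrak a$ is stable under all derivations, so $\mathfrak a$ is $0$ or $\C[Q]$. If it were $0$, the algebra would be the graph of a closed form $dp$ on $Q$, with $\tilde L^0p=0=L^0(p-i\varphi_1)$. Then $\varphi_1$ would be pluriharmonic, which it is not. Nakayama's lemma proves the claim.

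Let $\mathcal D$ be the ring of operators generated by $\cB$ and $\Theta$. Let $E$ be the $\mathcal D$-module generated by $f/r$ and $g/r^2$, which are annihilated by $\tilde L$. Since $J/r^2$ is a unit of $\cB$, the reflection identities show that $E$ is also generated by $\tilde f/\sqrt{\tilde\rho}$ and $\tilde g/\tilde\rho$, which are annihilated by $L$. The radical of the annihilator of $\operatorname{gr}E$ does not depend on the good filtration, so it contains the symbols of both $L$ and $\tilde L$.

Gabber's theorem \cite{Ga} states that this radical is closed under Poisson brackets, for any finitely generated module over a filtered $\mathbb Q$-algebra with commutative Noetherian graded ring. The radical therefore contains all of $\Theta$. Hence $E$ is finitely generated over $\cB$. It is torsion-free and spans $\cE$ over $\operatorname{Frac}\cB$.

Each $E/r^nE$ is a coherent sheaf with an integrable connection on the simply connected manifold $Q$. So it is trivialized by its holomorphic horizontal sections. The inverse limit of these spaces of sections is a free $\C[[r]]$-module on which $D$ acts. Inverting $r$ gives $\mathbf E$.
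\end{proof}

If $\mathbf E$ is irregular, the Hukuhara--Turrittin theorem \cite[Ch.~3]{PS} gives a nonzero solution in $c(w)\C((r^{1/p}))$, where $w=r^2$ and
\[wc'(w)/c(w)=\lambda w^{-\kappa}+\cdots\in\C[r^{-1/p}],\qquad\lambda\ne0,\quad\kappa>0.\]
This yields a nonzero solution of \eqref{lin} with components in $c(w)\cO(Q)((r^{1/p}))$. Since $\tilde LX=0$, the coefficients of $X$ depend only on $\zeta\in\C^N\setminus\{0\}$. By Hartogs' theorem they are entire. Thus
\begin{equation}\label{tw}
X=c(w)\sum_{n\in\frac1p\mathbb Z,\ n\ge n_0}\big(r^{n+1}f_n(z/r),\ r^{n+2}g_n(z/r)\big).
\end{equation}

\subsection{The critical locus}

\begin{Lem}\label{crit}
For a nonzero solution \eqref{tw} we have $2\kappa<m$. If its leading term is $c(w)(Az,0)$, then $\xi\cdot A\overline{\Delta}{}'(\xi)\equiv0$.
\end{Lem}

\begin{proof}
\textbf{Step 1.} We continue the solution to a region containing the critical locus $\{\rho_\xi=0\}$. Put $w_0=q+\overline\Delta(\xi)$. Let $\cT_0=\C[z,\xi][w_0^{\pm1/2p}]$, and let $\cT$ be its completion with respect to $\bar\nu$. Let $\Omega=\cO(\C^N)$, with variable $\zeta$, and let
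\[\cA'=\Omega[[r,\xi]]/\big(r^2-\rho(r\zeta,\xi)\big).\]
This ring maps to $\cO(Q)[[r]]$. It also maps to $\cT$, by $r=\sqrt\rho$ and $\zeta=z/r$, since $\bar\nu(z/r)=s/2-1>0$.

Both maps are injective on $\Omega[[\xi]]$, as one sees from leading forms. By Weierstrass preparation, $\cA'=\Omega[[\xi]][r]/(r^2+p_1r+p_2)$, with leading forms $p_1=-\zeta\cdot\xi+\cdots$ and $p_2=-\overline\Delta(\xi)+\cdots$. This polynomial is irreducible over $(\operatorname{Frac}\Omega)[[\xi]]$, since otherwise $\zeta\cdot\xi$ would divide $\overline\Delta(\xi)$. So $\cA'$ is a domain, integral over $\Omega[[\xi]]$, and both maps are injective. They remain injective after adjoining $r^{\pm1/p}$, and they commute with derivations.

By \eqref{tw} and \eqref{refl}, $V/c$ has components in $\cA'[r^{\pm1/p},J^{-1}]$. It therefore defines a nonzero solution over $\cT[J^{-1}]$.

The $\bar\nu$-leading form $J_0=\xi\cdot(z+\overline\Delta{}')$ of $J$ is irreducible. Choose $L$ with $J\nmid LJ$. Subtracting multiples of $J$ from $LJ$, we get $a\in\cA$ whose leading form $a_0$ is prime to $J_0$. By \eqref{refl}, $aP/c\in J\cT$. Since $\cT_0$ is flat over $\C[z,\xi]$, the element $a_0$ is not a zero divisor modulo $J_0$ in $\cT_0$. Successive approximation gives $P/c\in J\cT$. Thus $\tilde Z=\tilde X/c(w)$ has components in $\cT$, and $\tilde Z\neq0$ by the symmetric reflection identity.

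\textbf{Step 2.} The equation $L\tilde X=0$ reads $L\tilde Z=-(c'/c)(L\rho)\tilde Z$. The leading part $\xi_j\partial_{z_k}-\xi_k\partial_{z_j}$ of $L$ has $\bar\nu$-weight $2-s$, and it is locally nilpotent on the domain $\cT_0$. A locally nilpotent derivation cannot send an element to a nonzero multiple of itself. Hence $\bar\nu\big((c'/c)L\rho\big)>2-s$.

Now $L\rho=2iLv$. The real function $\varphi_1$ has a component in some $\mathsf H_{a',b'}$ with $1\le a'\le b'$. So for some $L$, the series $L\rho$ contains a monomial of bidegree $(a-1,b+1)$ with $a\le b$ and $a+b=m+2$. This gives $\bar\nu(L\rho)\le s(m+2)/2+2-s$. Since $\bar\nu(c'/c)=-s(\kappa+1)$, we obtain $2\kappa<m$.

\textbf{Step 3.} Fix $\xi_0$ with $\overline\Delta(\xi_0)\ne0$, and consider the curve $\rho_\xi=0$, $\xi=\tau\xi_0$. On it,
\[z=-\tau^{s-1}\overline\Delta{}'(\xi_0)+\cdots,\qquad w=(1-s)\overline\Delta(\xi_0)\tau^s+\cdots,\qquad\rho_z=\tau\xi_0+\cdots.\]
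Elements of $\cT$ restrict to this curve, for any choice of $w_0^{1/2p}$. Since $h=\rho_\xi\cdot\tilde f$ and $\tilde f/c$ has no pole, $g=\rho_z\cdot f$ on the curve.

After division by $c$, the term $Az$ contributes $\tau^s\xi_0\cdot A\overline\Delta{}'(\xi_0)$ to $h$. The only other terms that can contribute to order $\le s$ are the $r^{n+1}f_n(0)$. For generic $\xi_0$, the first nonzero one cannot contribute to order $<s$. If it contributes to order $s$, it contains the factor $w^{(s-1)/s}$, whose value depends on the choice of root. The term $\xi_0\cdot A\overline\Delta{}'(\xi_0)$ does not depend on that choice, so it must vanish.
\end{proof}

\subsection{Absence of exponential solutions}

\begin{Lem}\label{reg}
If $\kk_\Delta$ is abelian, then $\mathbf E$ is regular singular.
\end{Lem}

\begin{proof}
Otherwise take a nonzero solution \eqref{tw}. By Lemma \ref{crit}, $e=m-2\kappa$ is positive. Now use the polar coordinates $z=\varrho\zeta$, $\xi=\varrho\chi$, where $\varrho=\sqrt q$, and write
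\[u=\varrho^2+\sum_{n\ge1}\varrho^{n+2}\varphi_{2n},\qquad v=\sum_{n\ge0}\varrho^{m+2+n}\varphi_{2n+1},\qquad\varphi_j\in\C[Q].\]
Then $c(u\pm iv)/c(u)=1\pm i\lambda\varrho^e\varphi_1+\cdots$. Since $L\tilde X=0$, it follows that $\tilde X$ has an expansion \eqref{tw} in the variables $(\xi,\tilde\rho)$, with coefficients $\tilde f_n,\tilde g_n$. The remaining equations are
\[\delta u:=\tfrac12(g+\tilde g)-Vu=0,\qquad\delta v:=\tfrac1{2i}(g-\tilde g)-Vv=0.\]
By induction on $n$, they show that $g_n(\zeta)-\tilde g_n(\chi)$ and $f_n\cdot\chi+\tilde f_n\cdot\zeta$ are polynomials on $Q$. Expanding under the circle action on $Q$ shows that all the coefficients are polynomials. The kernel of $(f,\tilde f)\mapsto f\cdot\chi+\tilde f\cdot\zeta$ is the complexification of the algebra $\mathfrak{su}(N,1)$ of automorphisms of the sphere.

We repeat the scheme of Section 3, with the $L^2$ product on the sphere. Let $\cI$ and $\cI'$ be the sums of the $\mathsf H_{a,b}$ with $\min(a,b)\le1$ and with $\min(a,b)=0$, respectively. Put $\kk_1=\mathfrak{su}(N,1)$. For $j\ge2$, let $\kk_j\subset\mathfrak u(N)$ be the annihilator of $\varphi_1,\dots,\varphi_{j-1}$. Put $j_*=2\lceil e\rceil$.

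\textbf{Step 1.} We claim that if $Y\in\kk_1$ and $Y\varphi_1\in\cI'$, then $Y\in\kk_2$. Write $Y=Y_a+B$, where $B\in\mathfrak u(N)$ and $Y_a$ has holomorphic part $a-(\bar a\cdot\zeta)\zeta$. The function $\varphi_1$ is even or odd, and $Y_a$ reverses parity. So $B\varphi_1$ and $Y_a\varphi_1$ both lie in $\cI'$, and hence $B\varphi_1=0$.

Take the component $P\in\mathsf H_{i,j}$ of $\varphi_1$ with $i+j$ maximal, and then with $i$ maximal. The component of $Y_a\varphi_1$ in $\mathsf H_{i+1,j}$ is a nonzero constant times the harmonic part of $(\bar a\cdot\zeta)P$. Since $q$ is prime, it vanishes only if $a=0$. This proves the claim. Parity and skewness also give $\varphi_1\perp\kk_1\varphi_1$.

\textbf{Step 2.} After dividing by $c(u)$, give a term $\varrho^{n+2}$ of $\delta u$ the position $n$. Give a term $\varrho^{m+2+n}$ of $\delta v$ the position $n^+$, immediately after $n$. Let $\pi_j$ be the position corresponding to $\varphi_j$. Split the $n$-th coefficient of $(X,\tilde X)$ into five kinds of summands. By the computation in \eqref{exact}, their leading contributions are as follows.
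\[\begin{array}{lll}
\text{summand}&\text{position}&\text{leading term}\\\hline
(f_n,\tilde f_n)\text{ in a complement of }\kk_1^\C&n&\text{nonzero, in }\cI\\
(g_n,\tilde g_n)\text{ with }g_n(0)+\tilde g_n(0)=0&(n-m)^+&\text{nonzero, in }\cI'\\
g_n=\tilde g_n=1&(n-2\kappa)^+&\lambda\varphi_1\\
A\text{ in a complement of }\kk_{j+1}^\C\text{ in }\kk_j^\C,\ j<j_*&n+\pi_j&-A\varphi_j\\
A\in\kk_{j_*}^\C&n+e&-A\varphi_{2e}-\lambda\varphi_1\sigma_A
\end{array}\]
The term $A\varphi_{2e}$ is absent if $e\notin\mathbb Z$.

Rows 1, 2 and 4 also hold for real fields with $c=1$. Using their flows as in Section 3, we arrange successively that, for $2\le j<j_*$, the function $\varphi_j$ is orthogonal to $\cI$ ($j$ even) or $\cI'$ ($j$ odd), and to $\kk_i\varphi_i$ for all $i<j$ of the same parity. These changes of coordinates are Laurent series in $r$. They modify $r$ only by a factor $1+O(r^{m+1})$, so they preserve the form \eqref{tw} and its leading term.

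For $2\le j<j_*$, the space $\kk_j\varphi_j$ is now orthogonal to the same spaces as $\varphi_j$, because these spaces are $\kk_j$-invariant. It is also orthogonal to $\varphi_1$. Together with Step 1, this shows that the leading terms in the first four rows are linearly independent at each position.

\textbf{Step 3.} The terms at the least position must cancel. So they include a term from the last row, with $A\ne0$, and
\begin{equation}\label{last}
A\varphi_{2e}+\lambda\varphi_1\sigma_A\in\cI+\sum_{j<j_*,\ j\text{ even}}\kk_j^\C\varphi_j .
\end{equation}
The last row has the largest shift of position. Hence, after absorbing a power of $w$ into $c$, the leading term of $X$ is $c(w)(Az,0)$. The leading term of the conjugate solution is $\bar c(w)(\bar Az,0)$, where $\bar A=-A^*$ is the conjugate of $A$ with respect to $\mathfrak u(N)$. Lemma \ref{crit}, applied to both solutions in the original coordinates, shows that $A$ and $A^*$ annihilate $\Delta$. Thus $A\in\kk_\Delta^\C$. Consequently $A$ is not scalar, and $[A,\bar A]=0$.

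For $B\in\kk_2^\C$, let $S(B)$ be the projection of $\varphi_1\sigma_B$ orthogonal to $\cI$. As in Lemma \ref{W}(b), $S(A)\neq0$. Pair \eqref{last} bilinearly with $S(\bar A)=\overline{S(A)}$. The right side gives zero by \eqref{skew}, since $\bar A\varphi_j=0$ for $j<j_*$. The term $A\varphi_{2e}$ gives zero because $AS(\bar A)=\pm S([A,\bar A])=0$. We are left with $\lambda\|S(A)\|^2=0$, a contradiction.
\end{proof}

\subsection{Convergence}
Choose $l$ so that the variations of the $l$-jet of $\cH$ span $\cE$. Choose $k>l$ so that all linear relations in $\cE$ among the variations of the $(l+1)$-jet follow from derivatives of \eqref{NL} involving only the $k$-jet. Fix a line $\tau\mapsto\tau x_0$ in $\C^{2N}$, with $x_0$ outside a proper analytic set, on which the finitely many denominators involved do not vanish identically. By Lemmas \ref{fin} and \ref{reg}, $\cE$ restricts to a regular singular system on this line.

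We use the following form of Tougeron's implicit function theorem. Let $\theta\in(\tau\C[[\tau]])^n$. Let $y'$ consist of $n'$ convergent functions of $(\tau,\theta)$ whose Jacobian in $\theta$ has rank $n'$ along $\theta(\tau)$. Then, for suitable $b$ and convergent $p(\tau)$, the series $\theta$ is a convergent function of $\tau$, of $\vartheta=\tau^{-b}(y'-p)$, and of $n-n'$ further formal series. To see this, suppose that the minor in the first $n'$ variables has order $a$. Subtract a long Taylor polynomial from $\theta$, divide its first $n'$ components by $\tau^{a+1}$ and the others by $\tau^{2a+1}$, and apply the ordinary implicit function theorem with $b=2a+1$.

Let $y^i(\tau)$ be the $i$-jet of $\cH$ at $\tau x_0$. Write $y^k=\Psi^k(\tau,\theta(\tau))$ with $\Psi^k$ convergent and $n$ minimal. Then $\theta$ satisfies no nontrivial convergent relation. Otherwise, after differentiating, it would satisfy one with nonzero gradient along $\theta(\tau)$, and the statement above would reduce $n$. So every convergent identity that holds along $\theta(\tau)$ holds identically.

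In particular, the columns of $\partial_\theta\Psi^k$ satisfy the linearized equations. Hence the rows of $\partial_\theta\Psi^{l+1}$ are combinations of the rows of $\partial_\theta\Psi^l$. Choose components $y'$ of $y^l$ that give a basis of these rows, and use the corresponding $\vartheta$ as part of $\theta$. The derivatives of $\Psi^{l+1}$ in the remaining variables vanish along $\theta(\tau)$, hence identically. So $y^{l+1}=\Psi^{l+1}(\tau,\vartheta)$.

The derivative $\dot y^l$ is a linear function of $y^{l+1}$ with constant coefficients. Therefore $\vartheta$ solves a convergent system $\tau^{b+1}\dot\vartheta=\Xi(\tau,\vartheta)$. Differentiate the resulting identities in $\vartheta$. This shows that $\partial_\vartheta\Psi^l$ embeds the linearization of this system in the system defined by $\cE$ on the line. The linearization is therefore regular singular.

Choose a polynomial matrix $T(\tau)$ that makes the linearization Fuchsian. Substitute $\vartheta=p(\tau)+\tau^{b'}T(\tau)\vartheta'$, with $b'$ large and $p$ a sufficiently long Taylor polynomial of $\vartheta$. We obtain $\tau\dot\vartheta'=\Xi'(\tau,\vartheta')$ with $\Xi'$ convergent. By the Briot--Bouquet theorem, formal solutions of such a system converge. Hence $\cH(\tau x_0)$ converges.

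A formal series that converges on an open set of lines through the origin is convergent \cite{Le}. So $\cH$ converges, and so does $H(z,\rho)=(\cH_1,\rho'\circ\cH)$. The map $(z,\xi)\mapsto(z,\rho)$ has generic rank $N+1$. The theorem of Eakin and Harris \cite{EH} says that a formal series whose composition with a generically submersive holomorphic germ converges is itself convergent. Hence $H$ converges. \qed

\section{Proof of Theorem \ref{T3}}

A nonabelian compact Lie algebra contains $\mathfrak{su}(2)$. So $SU(2)$ acts nontrivially on $\C^N$ by unitary maps fixing $\Delta$, and the action extends to $SL_2(\C)$. Let $\mathbf i,\mathbf j,\mathbf k$ be the quaternion basis of $\mathfrak{su}(2)$. For $\varepsilon\ge0$ consider the equation
\begin{equation}\label{ode}
U'(w)=\Omega_\varepsilon(w)U(w),\qquad\Omega_\varepsilon(w)=\mathbf i\,w^{-2}+\varepsilon\,\mathbf j\,w^{-1}.
\end{equation}
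Define $T_\varepsilon(x,y)$ by
\[\partial_yT_\varepsilon=ix^2\Omega_\varepsilon(x+ix^2y)\,T_\varepsilon,\qquad T_\varepsilon(x,0)=I.\]
The coefficient is holomorphic near $(x,y)=0$, hence so is $T_\varepsilon$. For $x>0$ we have $T_\varepsilon(x,y)=U(x+ix^2y)U(x)^{-1}$. Put $\beta=|\Delta|^2$, and let $M_\varepsilon$ be the image of
\[\C^N\ni Z\longmapsto\Big(T_\varepsilon\big(\rho_0(Z),\beta(Z)\big)Z,\ \ \rho_0(Z)+i\rho_0(Z)^2\beta(Z)\Big).\]
This is a real-analytic submanifold of the form \eqref{M} with leading pure term $\Delta$. The lowest part of its $v$ is $q^2|\Delta|^2$. This is not pluriharmonic on the sphere, so $M_\varepsilon$ is not flat.

\smallskip
\noindent\textbf{Formal equivalence.} The gauge transformation $\exp(w^nY)$, $Y\in\mathfrak{su}(2)$, adds $w^{n-2}[Y,\mathbf i]+\cdots$ to $\Omega_\varepsilon$. Taking $Y\perp\mathbf i$, we can remove the $\mathbf j$ and $\mathbf k$ components of the coefficient of $w^{n-2}$, for each $n\ge1$. Once the residue has been removed, $Y\in\R\mathbf i$ removes the $\mathbf i$ component of the coefficient of $w^{n-1}$. So there is a formal $SU(2)$-valued series $\gamma(w)$, with $\gamma(0)=I$, transforming $\Omega_0$ into $\Omega_\varepsilon$. Consequently
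\[T_\varepsilon(x,y)=\gamma(x+ix^2y)\,T_0(x,y)\,\gamma(x)^{-1}.\]
The functions $\rho_0$ and $\beta$ are $SU(2)$-invariant. Hence $(z,w)\mapsto(\gamma(w)z,w)$ sends the point of $M_0$ with parameter $Z$ to the point of $M_\varepsilon$ with parameter $\gamma(\rho_0(Z))Z$. All the $M_\varepsilon$ are therefore formally equivalent.

\smallskip
\noindent\textbf{Holomorphic inequivalence.} Choose a solution $U$ of \eqref{ode} with values in $SU(2)$ for $w>0$. Away from the origin, the map $(U(w)z,w)$ sends the $SU(2)$-invariant submanifold $w=\rho_0+i\rho_0^2\beta$ to $M_\varepsilon$. So for $Y\in\mathfrak{sl}_2(\C)$ the field
\[X_Y=U(w)YU(w)^{-1}z\cdot\partial_z\]
is a complex linear combination of infinitesimal automorphisms of $M_\varepsilon$.

Equation \eqref{ode} has a regular singular point at infinity, with exponents $\pm i\varepsilon$. Its monodromy thus has eigenvalues $e^{\pm2\pi\varepsilon}$. For $\varepsilon>0$ we can choose $Y\neq0$ so that continuation around $w=0$ multiplies $X_Y$ by $e^{4\pi\varepsilon}$.

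Suppose that $M$ is biholomorphic to $M_{\varepsilon_1},\dots,M_{\varepsilon_n}$, with distinct $\varepsilon_i>0$, and pull the corresponding fields back to $M$. The last component of each biholomorphism is a positive multiple of $w$, plus $O(|z|^3+|z||w|+|w|^2)$. Take a point $(z,w)\ne0$ of $M$ close to the origin. Along the loop $(z,e^{i\theta}w)$, each of these components winds once around $0$. The $n$ fields are therefore eigenvectors of continuation along this loop, with distinct eigenvalues. So they are linearly independent.

On the other hand, each infinitesimal automorphism of $M$ gives a solution of \eqref{lin}, and real-linearly independent automorphisms give complex-linearly independent solutions. Hence $n\le\dim\cE$, which is finite by Lemma \ref{fin}. Each biholomorphism class thus contains only finitely many of the $M_\varepsilon$, and there are uncountably many classes. \qed

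\end{document}
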